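\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand\Ql{\bar{\mathbf Q}_l}
\newcommand\Bk{\mathbf k}
\newcommand\BP{\mathbf P}
\newcommand\BH{\mathbf H}
\newcommand\Bmu{{\boldsymbol\mu}}
\newcommand\CB{\mathcal B}
\newcommand\CE{\mathcal E}
\newcommand\CH{\mathcal H}
\newcommand\CL{\mathcal L}
\newcommand\CO{\mathcal O}
\newcommand\CP{\mathcal P}
\newcommand\CX{\mathcal X}
\newcommand\CY{\mathcal Y}
\newcommand\CZ{\mathcal Z}
\newcommand\Fs{\mathfrak g^{-\theta}}
\newcommand\Fz{\mathfrak z}
\newcommand\Gi{G^{\iota\theta}}
\newcommand\la{\lambda}
\newcommand\s{\sigma}
\newcommand\ve{\varepsilon}
\newcommand\iv{^{-1}}
\newcommand\wt{\widetilde}
\newcommand\wh{\widehat}
\newcommand\ol{\overline}
\newcommand\uni{_{\operatorname{uni}}}
\newcommand\reg{_{\operatorname{reg}}}
\newcommand\IC{\operatorname{IC}}
\newcommand\Ker{\operatorname{Ker}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\End{\operatorname{End}}
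\newcommand\Ind{\operatorname{Ind}}
\newcommand\supp{\operatorname{supp}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\def\para#1{\par\medskip\textbf{#1}\addtocounter{thm}{1}}
\def\rems#1{\par\medskip\noindent\textbf{Remarks #1}\addtocounter{thm}{1}}

\begin{document}
\title[Exotic Springer correspondence]
{Exotic Springer correspondence\\ via Chern classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be a symplectic space of dimension $2n$ in characteristic
different from 2. The exotic Springer correspondence, due to Kato and
to Shoji--Sorlin, matches the $Sp(V)$-orbits in the exotic nilpotent cone
with the irreducible representations of the Weyl group of type $C_n$.
We give a short proof of it in the form stated by Shoji and Sorlin,
including the explicit labelling by double partitions.
The Weyl group action comes from the blow-up of a plane and one
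dimension count. The representation attached to an orbit is identified
by showing that one monomial in Chern classes is non-zero on the
Springer fibre.
\end{abstract}
\maketitle

\begin{center}{\sc Introduction}\end{center}
\par\bigskip
Let $V$ be a symplectic space of dimension $2n$, and put $G = GL(V)$,
$H = Sp(V)$. The symmetric space $G/H$ is the variety $\Gi$ of invertible
self-adjoint operators on $V$, and $\CX\uni = \Gi\uni \times V$ is
isomorphic to Kato's exotic nilpotent cone. Double partitions $\Bmu$ of $n$
label both the $H$-orbits $\CO_{\Bmu}$ in $\CX\uni$ ([Ka1], [AH]) and the
irreducible representations $\wt V_{\Bmu}$ of the Weyl group $W_n$ of type
$C_n$. The exotic Springer correspondence asserts that $W_n$ acts on the
direct image of the constant sheaf under the natural resolution of
$\CX\uni$, and that the multiplicity space of the intersection cohomology of
$\ol\CO_{\Bmu}$ in it is $\wt V_{\Bmu}$.
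\par
Kato [Ka1] obtained a bijection between orbits and representations, over
$\mathbf C$, from his geometric realization of the affine Hecke algebra.
He identified it in [Ka2] by means of Joseph polynomials.
Shoji and Sorlin [SS] gave a second proof, which also relates the orbits to
character sheaves on $\Gi \times V$, and Shoji [S] extended their method to
complex reflection groups. Most of the work in [SS] lies in two places.
The first is the decomposition of a direct image on $\Gi \times V$
([SS, \S\S 3, 4]). It proceeds by induction along a stratification and
uses a theorem of Grojnowski on $G/H$. The second is the identification of
the labels ([SS, 5.6--7.4]). It needs dimension estimates for parabolic
subgroups, a restriction theorem, and a computation of stabilizers.
\par
In this paper we prove the main result of [SS], namely Theorem 5.4 together
with Theorem 7.1 there, replacing both steps by short arguments.
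For the first, we count the dimension of the Steinberg variety for every
set of eigenvalues. This shows at once that the direct image is the
intermediate extension from the regular locus, where one only has to blow
up planes at the origin. For the second, we attach to $\Bmu$ a monomial in
the Chern classes of the flag variety, and show that it is non-zero on the
Springer fibre over $\CO_{\Bmu}$ by choosing each step of the flag
generically. By Young's rule, the label of the representation attached to
$\CO_{\Bmu}$ then dominates $\Bmu$. A permutation of a finite ordered set
with this property is the identity.
\par
Several ingredients are borrowed. The framework is that of Lusztig [L] and
Borho--MacPherson [BM]. The unipotent case of the count in 3.1 is in [Ka1]
and [SS, Lemma 2.5], and the reduction to the regular locus in Lemma 4.2 is
the idea of [SS, Lemma 5.2]. The dimensions of the orbits are known from
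[Ka1], and Lemma 1.4 from [T] and [AH, Lemma 2.5]. The variety $C(z)$ in
Proposition 4.4 is one of the components described by
Nandakumar--Rosso--Saunders [NRS], following Spaltenstein [Sp]; we need only
this one, for which a short argument is available. Our monomials are
analogues of those used in type $A$ by De Concini--Procesi [DP] and
Garsia--Procesi [GP], and they take over the role of the Joseph polynomials
in [Ka2].
\par
The only fact on the exotic cone that we quote is the normal form (1.2.1),
which defines the labels of the orbits and is also quoted in [SS].
Otherwise we use the general theory of perverse sheaves [BBD], the list of
irreducible representations of $W_n$ (2.2), the cohomology of the flag
variety (4.1.1), and Young's rule (4.3).

\par\bigskip
{\bf Contents}
\par\medskip
1. \ $H$-orbits on $\Gi\uni \times V$
\par
2. \ Intersection cohomology on $\Fs\reg \times V$
\par
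3. \ Intersection cohomology on $\Fs \times V$
\par
4. \ Chern classes on Springer fibres
\par
5. \ Springer correspondence

\section{$H$-orbits on $\Gi\uni \times V$}

\para{1.1.}
The ground field $\Bk$ is algebraically closed of characteristic $\ne 2$.
We use $\Ql$-sheaves, with $l$ invertible in $\Bk$. Direct images are
derived, and Tate twists are ignored.
Let $\Fs$ be the space of endomorphisms of $V$ which are self-adjoint for
the symplectic form, and put $\CX = \Fs \times V$. This is a vector space of
dimension $d = 2n^2+n$. It contains the variety $\Gi \times V$ of [SS] as
the open subset where the operator is invertible. Let
$\CX\uni = \Gi\uni \times V$ be the set of $z = (x,v) \in \CX$ with $x$
unipotent. For such $z$ we always write $y = x-1$.

\para{1.2.}
Let $\CP_{n,2}$ be the set of pairs of partitions $\Bmu = (\mu,\nu)$ with
$|\mu|+|\nu| = n$. For such a pair put $\la_i = \mu_i+\nu_i$,
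$n(\la) = \sum_i (i-1)\la_i$, and
\[
(c_1,c_2,c_3,c_4,\dots) = (\mu_1,\nu_1,\mu_2,\nu_2,\dots), \qquad
b(\Bmu) = \sum_k (k-1)c_k = 2n(\la)+|\nu|.
\]
The following normal form is given in [AH, Theorem 6.1], after [Ka1].
\par\medskip\noindent
(1.2.1) \ For each $(x,v) \in \CX\uni$ there exist $\Bmu \in \CP_{n,2}$ and
a symplectic basis $\{e_{i,j}, f_{i,j} \mid 1 \le j \le \la_i\}$ of $V$
such that
\[
ye_{i,j} = e_{i,j-1}, \qquad yf_{i,j} = f_{i,j+1}, \qquad
v = \sum_i e_{i,\mu_i}.
\]
Here $e_{i,j}$ is paired with $f_{i,j}$, and a vector whose index is out of
range is zero.
\par\medskip
The pairs admitting such a basis for a given $\Bmu$ are said to be of type
$\Bmu$. They form one $H$-orbit $\CO_{\Bmu}$.

\begin{lem}
$\dim \CO_{\Bmu} \ge 2n^2-2b(\Bmu)$.
\end{lem}

\begin{proof}
Let $\Fz$ be the centralizer of $y$ in $\mathfrak{sp}(V)$. Let $U_i$ be
the span of the $e_{i,j}, f_{i,j}$ for fixed $i$. It is free over
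$R_i = \Bk[y]/(y^{\la_i})$ with basis $e_{i,\la_i}, f_{i,1}$, and its
symplectic form is the coefficient of $y^{\la_i-1}$ in the determinant.
An element of $\Fz$ is given by its blocks $U_j \to U_i$ for $i \le j$.
For $i<j$ the block is any $\Bk[y]$-linear map, and for $i=j$ it is any
element of $\mathfrak{sl}_2(R_i)$. Hence
\[
\dim \Fz = \sum_{i<j}4\la_j + \sum_i 3\la_i = 4n(\la)+3n.
\]
The space $\Fz v$ contains $\mathfrak{sl}_2(R_i)e_{i,\mu_i} = y^{\nu_i}U_i$
for each $i$, so $\dim \Fz v \ge 2|\mu|$. The Lie algebra of the stabilizer
of $(x,v)$ lies in the kernel of $\Fz \to \Fz v$. Thus
$\dim \CO_{\Bmu} \ge (2n^2+n)-(4n(\la)+3n)+2|\mu| = 2n^2-2b(\Bmu)$.
\end{proof}

\begin{lem}
For $z \in \CO_{\Bmu}$, the Jordan type of $y$ on $V/\Bk[y]v$ is
\[
\s(z) = (c_1+c_2,\ c_2+c_3,\ c_3+c_4, \dots).
\]
In particular $\s(z)$ determines $\Bmu$, and its parts of odd index have
sum $n$.
\end{lem}

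\begin{proof}
The span of the $f_{i,j}$ contributes the parts $\la_i = c_{2i-1}+c_{2i}$.
The span $M$ of the $e_{i,j}$ is generated over $\Bk[y]$ by the vectors
$g_i = \sum_{j \le i}e_{j,\mu_j+\nu_i}$, since these are unitriangular with
respect to the generators $e_{i,\la_i}$. We have
$y^{\nu_i+\mu_{i+1}}g_i = y^{\mu_{i+1}}v$. So $M/\Bk[y]v$ is a quotient of
$\bigoplus_i \Bk[y]/(y^{\nu_i+\mu_{i+1}})$. Both have dimension $n-\mu_1$,
hence they are isomorphic. This gives the parts $c_{2i}+c_{2i+1}$.
The displayed sequence is weakly decreasing because $c_k \ge c_{k+2}$.
\end{proof}

\para{1.5.}
Assume that $n \ge 1$. Let $r$ be the largest index with $c_r \ne 0$, and
define $\Bmu' \in \CP_{n-1,2}$ by replacing $c_r$ with $c_r-1$.
For $z \in \CO_{\Bmu}$ put
\[
N(z) = \Ker y \cap v^{\perp} = (yV+\Bk v)^{\perp}.
\]
Its dimension is the number of parts of $\s(z)$, which is $r$. For a line
$L \subset N(z)$, we write $z_L$ for the pair induced by $z$ on the
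symplectic space $L^{\perp}/L$.

\begin{lem}
The lines $L$ such that $z_L$ is of type $\Bmu'$ contain an open dense
subset of $\BP(N(z)) \simeq \BP^{r-1}$.
\end{lem}

\begin{proof}
Put $L_0 = \Bk e_{s,1}$ if $r = 2s-1$, and $L_0 = \Bk f_{s,\la_s}$ if
$r = 2s$. Then $L_0 \subset N(z)$. Deleting this vector and its partner
from the basis in (1.2.1), we see that $z_{L_0}$ is of type $\Bmu'$.
If $r=1$ there is no other line, so assume that $r \ge 2$.
\par
Let $\Omega \subset \BP(N(z))$ be the open set of lines not contained in
$\Bk[y]v$. It contains $L_0$, since a non-zero vector of
$\Bk[y]v \cap \Ker y$ involves $e_{1,1}$. For $L \in \Omega$, the partition
$\s(z_L)$ is the Jordan type of $y$ on
\[
Q_L = L^{\perp}/(L+\Bk[y]v).
\]
This is a subquotient of $V/\Bk[y]v$ whose dimension is smaller by 2.
Hence the diagram of $\s(z_L)$ is that of $\s(z)$ with two boxes removed.
By Lemma 1.4, exactly one of them lies in a row of odd index, so they lie
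in different rows. For $L_0$ they lie in the last two rows, $r-1$ and $r$.
Therefore $\s(z_L) \le \s(z_{L_0})$ in the dominance order, for all
$L \in \Omega$.
\par
The $Q_L$ form a vector bundle on $\Omega$, and the rank of each power of
$y$ on it is lower semicontinuous. So the opposite inequality holds in a
neighbourhood of $L_0$. There $\s(z_L) = \s(z_{L_0})$, and $z_L$ is of type
$\Bmu'$ by Lemma 1.4.
\end{proof}

\section{Intersection cohomology on $\Fs\reg \times V$}

\para{2.1.}
Let $\CB$ be the variety of isotropic flags
$F = (0 = F_0 \subset F_1 \subset \cdots \subset F_n)$ in $V$. It is the
flag variety of $H$, of dimension $n^2$. Put
\[
\wt\CX = \{(x,v,F) \in \CX \times \CB \mid
   xF_i \subset F_i \text{ for all } i,\ v \in F_n\}.
\]
Let $\pi : \wt\CX \to \CX$ be the projection, which is proper, and put
$\CB_z = \pi\iv(z)$. Let $\alpha : \wt\CX \to \Bk^n$ record the eigenvalues
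of $x$ on the lines $F_i/F_{i-1}$. We denote by $h_i$ the first Chern class
of $(F_i/F_{i-1})^*$, on $\CB$ or on any variety mapping to $\CB$.
\par
Fix $F \in \CB$ and a maximal torus in its stabilizer. The weights of this
torus on $\CX \simeq \bigwedge^2V \oplus V$ are $0$, with multiplicity $n$,
and $\pm\ve_i\pm\ve_j$ $(i<j)$, $\pm\ve_i$, with multiplicity one.
Thus the non-zero weights are the roots of $H$, with the long roots halved.
The fibre of $\wt\CX$ over $F$ is the sum of the zero weight space and the
$n^2$ positive weight spaces, and $\alpha$ is the projection onto the
former. Hence
\par\medskip\noindent
(2.1.1) \ $\wt\CX$ is a vector bundle over $\CB$, of total dimension $d$.
Each $\alpha\iv(t)$ is an affine space bundle over $\CB$, of total
dimension $2n^2$.

\para{2.2.}
Write $W_n = S_n \ltimes \{\pm1\}^n$, with sign changes
$\tau_1,\dots,\tau_n$. Let $\delta$ be the character which is trivial on
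$S_n$ and sends each $\tau_j$ to $-1$. For a partition $\mu$ of $m$, let
$S^{\mu}$ be the corresponding irreducible $S_m$-module, $S^{(m)}$ being
trivial. Modules for $S_m$ are regarded as modules for $W_m$ through
$W_m \to S_m$. For $\Bmu = (\mu,\nu)$ and $m = m(\Bmu) = |\mu|$, put
\[
\wt V_{\Bmu} = \Ind_{W_m \times W_{n-m}}^{W_n}
   \bigl(S^{\mu} \boxtimes (\delta \otimes S^{\nu})\bigr).
\]
These are the irreducible $W_n$-modules, each listed once
([M, I, Appendix B]).

\para{2.3.}
The generalized eigenspaces of $x \in \Fs$ are mutually orthogonal, hence
symplectic. So the eigenvalues of $x$ are $t_1,t_1,\dots,t_n,t_n$ for some
$t \in \Bk^n$, unique up to order. Let $\Fs\reg$ be the open dense set where
the $t_i$ are distinct. Such an $x$ is semisimple, because a self-adjoint
operator on a symplectic plane is a scalar. Put $\CY = \Fs\reg \times V$
and $\wt\CY = \pi\iv(\CY)$. The restriction $\psi$ of $\pi$ factors as
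\[
\psi : \wt\CY \xrightarrow{\ \xi\ } \wh\CY \xrightarrow{\ \eta\ } \CY,
\]
where $\wh\CY$ consists of the triples $(x,v,t)$ with $t$ an ordering of
the eigenvalues, and $\eta$ is a Galois covering with group $S_n$.
\par
The pairs $(x,t)$ form a smooth irreducible variety. On it the eigenspaces
$V_i = \Ker(x-t_i)$ are symplectic bundles of rank 2, and $\wh\CY$ is the
total space of $\bigoplus_i V_i$. Write $v = \sum v_i$ with $v_i \in V_i$.
A flag in $\xi\iv(x,v,t)$ has the form $F_i = L_1 \oplus\cdots\oplus L_i$,
for arbitrary lines $L_i$ with $v_i \in L_i \subset V_i$. Thus, locally in
$(x,t)$, the map $\xi$ is the product of $n$ copies of the blow-up of a
plane at the origin. In particular the proper map $\pi$ is surjective.
The group $S_n$ acts on $\wt\CY$ over $\CY$ by renumbering the $(t_i,L_i)$.
\par
For $J \subset [1,n]$, define $\wh\CY_J \subset \wh\CY$ by the conditions
$v_j = 0$ for $j \in J$. It is smooth and irreducible of codimension $2|J|$.
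Let $A_J$ be its constant sheaf, extended by zero. The subvariety
$E_J = \xi\iv(\wh\CY_J)$ is the transversal intersection of the zero
divisors of the sections $v_j$ of $L_j$, for $j \in J$. So it is smooth of
codimension $|J|$, and its class is $\pm h_J$, where
$h_J = \prod_{j \in J}h_j$. Pull-back to $E_J$, followed by the Gysin map
of $E_J \subset \wt\CY$, defines
\[
\gamma_J : A_J[-2|J|] \to \xi_*\Ql.
\]
By the definition of the class of $E_J$, we have
\par\medskip\noindent
(2.3.1) \ The composite of $\gamma_J$ with the restriction map
$\Ql[-2|J|] \to A_J[-2|J|]$ is the class
$\pm h_J \in H^{2|J|}(\wt\CY,\Ql)$.

\begin{lem}
The maps $\gamma_J$ give an $S_n$-equivariant isomorphism
\[
\bigoplus_{J \subset [1,n]}A_J[-2|J|] \simeq \xi_*\Ql.
\]
\end{lem}

\begin{proof}
The construction commutes with renumbering. At a point of $\wh\CY$, put
$J_0 = \{j \mid v_j = 0\}$. The fibre of $\xi$ is
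$\prod_{j \in J_0}\BP(V_j)$, and the $h_J$ with $J \subset J_0$ form a basis
of its cohomology. So the map is bijective on stalks by (2.3.1).
\end{proof}

\para{2.5.}
We now have $\psi_*\Ql = \bigoplus_J \eta_*A_J[-2|J|]$, and $w \in S_n$
carries the summand indexed by $J$ to the one indexed by $w(J)$. Let
$\tau_j$ act on the summand indexed by $J$ as $-1$ if $j \in J$, and as $1$
otherwise. This defines an action of $W_n$ on $\psi_*\Ql$.
\par
Let $\CY_m$ (resp.\ $\CY_m^0$) be the subset of $\CY$ where at most
(resp.\ exactly) $m$ of the $v_i$ are non-zero. Take $J = [m+1,n]$.
Then $\wh\CY_J \to \CY_m$ is finite and surjective, so $\CY_m$ has dimension
$d_m = d-2(n-m)$. Over $\CY_m^0$ this map is a connected Galois covering
with group $S_m \times S_{n-m}$. For $m(\Bmu) = m$, let $\CL_{\Bmu}$ be the
simple local system on $\CY_m^0$ attached to $S^{\mu} \boxtimes S^{\nu}$.
Since the map is finite and $\wh\CY_J$ is smooth,
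\[
\eta_*A_J \simeq \bigoplus_{m(\Bmu) = m}
   (S^{\mu} \boxtimes S^{\nu}) \otimes \IC(\CY_m,\CL_{\Bmu}).
\]
The sum over all subsets of size $n-m$ is induced from this summand, whose
stabilizer is $W_m \times W_{n-m}$. Hence, compatibly with the action of
$W_n$,
\begin{equation*}
\tag{2.5.1}
\psi_*\Ql[d] \simeq \bigoplus_{\Bmu \in \CP_{n,2}}
  \wt V_{\Bmu} \otimes \IC(\CY_{m(\Bmu)},\CL_{\Bmu})[d_{m(\Bmu)}].
\end{equation*}

\section{Intersection cohomology on $\Fs \times V$}

\para{3.1.}
For $t \in \Bk^n$ consider the Steinberg variety
\[
\CZ_t = \{(z,F,F') \mid z \in \CX,\ F,F' \in \CB_z,\ \alpha(z,F) = t\}.
\]
The $H$-orbit of $(F,wF)$ in $\CB \times \CB$ has dimension $n^2+\ell(w)$,
where $\ell(w)$ is the length of $w \in W_n$. By 2.1, the fibre of $\CZ_t$
over $(F,wF)$ is a translate of the sum of the weight spaces which are
positive for both flags. This is an affine space of dimension
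$n^2-\ell(w)$. So each orbit contributes an irreducible piece of dimension
$2n^2$, and we obtain
\par\medskip\noindent
(3.1.1) \ For every $t$, the variety $\CZ_t$ has exactly $|W_n|$
irreducible components, all of dimension $2n^2$.
\par\medskip
Write $1 = (1,\dots,1)$, and let $\pi_1 : \alpha\iv(1) \to \CX\uni$ be the
restriction of $\pi$. The part of $\CZ_1$ lying over $\CO_{\Bmu}$ has fibres
$\CB_z \times \CB_z$, whence
\begin{equation*}
\tag{3.1.2}
\dim \CO_{\Bmu} + 2\dim \CB_z \le 2n^2 \qquad (z \in \CO_{\Bmu}).
\end{equation*}
Put $K = \pi_*\Ql[d]$ and $K_1 = (\pi_1)_*\Ql[2n^2] = K|_{\CX\uni}[-n]$.

\begin{prop}
{\rm (i)} $K$ is a perverse sheaf, and is the intermediate extension of
$K|_{\CY}$.
\par
{\rm (ii)} $K_1$ is a semisimple perverse sheaf, and
$\dim \End K_1 = |W_n|$.
\end{prop}

\begin{proof}
Let $D \subset \Bk^n$ be closed and $S_n$-stable, and put
$\CX_D = \pi(\alpha\iv(D))$. Then $\pi\iv(\CX_D) = \alpha\iv(D)$. By (3.1.1),
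the triples $(z,F,F')$ with $z \in \CX_D$ and $F,F' \in \CB_z$ form a variety
of dimension $2n^2+\dim D$. If the stalk $\CH^j_zK = H^{j+d}(\CB_z,\Ql)$ is
non-zero, then $2\dim \CB_z \ge j+d$. Therefore
\begin{equation*}
\tag{3.2.1}
\dim \supp \CH^j(K|_{\CX_D}) \le 2n^2+\dim D-(j+d) = -j-(n-\dim D).
\end{equation*}
Both $K$ and $K_1$ are self-dual by (2.1.1), so only support conditions have
to be checked. For $D = \Bk^n$, (3.2.1) shows that $K$ is perverse. For $D$
the union of the hyperplanes $t_i = t_j$, it gives
$\dim \supp \CH^j(K|_{\CX \smallsetminus \CY}) < -j$. This condition and
its dual characterize the intermediate extension, which proves (i).
For $D = \{1\}$ it shows that $K_1$ is perverse.
\par
As $\pi_1$ is proper with smooth source, $K_1$ is semisimple by the
decomposition theorem. By duality and the K\"unneth formula, $\End K_1$ is
dual to
\[
\BH^0_c(\CX\uni,K_1 \otimes K_1) = H_c^{4n^2}(\CZ_1,\Ql),
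\]
which has dimension $|W_n|$ by (3.1.1).
\end{proof}

\para{3.3.}
Let $\CX_m$ be the closure of $\CY_m$ in $\CX$. We apply the intermediate
extension functor to (2.5.1). By Proposition 3.2 (i), the action of $W_n$
extends to $K$, and
\begin{equation*}
\tag{3.3.1}
K \simeq \bigoplus_{\Bmu \in \CP_{n,2}}
  \wt V_{\Bmu} \otimes \IC(\CX_{m(\Bmu)},\CL_{\Bmu})[d_{m(\Bmu)}].
\end{equation*}
Thus $W_n$ acts on $K_1$ and on the cohomology of $\wt\CX$, $\wt\CY$ and
$\CB_z$, compatibly with the restriction maps.

\rems{3.4.}
(i) On $\Gi \times V$, (3.3.1) is the decomposition in [SS, (4.1.1)] for
the constant local system. So our action agrees with the one used in
[SS, \S 5] up to an automorphism of the complex.
\par
(ii) Let $\CE$ be a local system on $(\Bk^*)^n$. Over $\Gi \times V$, the
estimate (3.2.1) holds equally for $\pi_*\alpha^*\CE[d]$ and for its dual.
Hence this complex too is the intermediate extension from the regular
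locus, as in [SS, Theorem 4.2]. This is not needed below.

\section{Chern classes on Springer fibres}

\para{4.1.}
Let $W_n$ act on $P = \Ql[X_1,\dots,X_n]$ by signed permutations of the
variables. Let $\phi : P \to H^*(\wt\CX,\Ql)$ be the algebra homomorphism
with $\phi(X_i) = h_i$. We recall the theorems of Borel [B] and
Chevalley [C].
\par\medskip\noindent
(4.1.1) \ The map $X_i \mapsto h_i$ identifies $H^*(\CB,\Ql)$ with the
quotient of $P$ by the ideal generated by the homogeneous invariants of
positive degree. This quotient is the regular representation of $W_n$.

\begin{lem}
The map $\phi$ is $W_n$-equivariant for the action defined in 3.3.
\end{lem}

\begin{proof}
If the $t_i$ are distinct, then $\alpha\iv(t) \subset \wt\CY$, and
restriction from $\wt\CX$ to $\alpha\iv(t)$ is bijective on cohomology by
(2.1.1). So $H^*(\wt\CX,\Ql) \to H^*(\wt\CY,\Ql)$ is injective, and we may
compute on $\wt\CY$. There $F_i/F_{i-1} \simeq L_i$, and $S_n$ acts through
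automorphisms of $\wt\CY$ permuting the $L_i$. This gives the equivariance
under $S_n$.
\par
Since $V_i/L_i \simeq L_i^*$, the class $-h_i^2$ is the second Chern class
of $V_i$, and so it comes from $\wh\CY$. Any monomial in the $h_i$ is
therefore of the form $\xi^*(\beta)h_J$, where $J$ is the set of indices
with odd exponent. By (2.3.1) it lies in the image of $\gamma_J$. So
$\tau_j$ multiplies it by $-1$ if $j \in J$ and fixes it otherwise, as in
$P$.
\end{proof}

\para{4.3.}
For $\Bmu = (\mu,\nu) \in \CP_{n,2}$, let $a_1 \ge \cdots \ge a_n \ge 0$ be
the sequence in which $k-1$ occurs exactly $c_k$ times. Put
\[
X_{\Bmu} = X_1^{a_1}\cdots X_n^{a_n}, \qquad
h_{\Bmu} = h_1^{a_1}\cdots h_n^{a_n}.
\]
The degree of $X_{\Bmu}$ is $b(\Bmu)$. In the notation of 1.5 we have
$a_1 = r-1$, and the sequence attached to $\Bmu'$ is $(a_2,\dots,a_n)$.
\par
Let $M_{\Bmu} \subset P$ be the $W_n$-module generated by $X_{\Bmu}$. The
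rearrangements of this monomial form a basis of it. The even exponents have
multiplicities $\mu_1,\mu_2,\dots$ and the odd ones $\nu_1,\nu_2,\dots$.
Hence, with $m = |\mu|$ and Young subgroups $S_{\mu}, S_{\nu}$,
\[
M_{\Bmu} \simeq \Ind_{W_m \times W_{n-m}}^{W_n}\Bigl(
  \Ind_{S_{\mu}}^{S_m}1 \boxtimes
  (\delta \otimes \Ind_{S_{\nu}}^{S_{n-m}}1)\Bigr).
\]
By Young's rule ([M, I, \S\S 6, 7]), $S^{\kappa}$ occurs in
$\Ind_{S_{\mu}}^{S_m}1$ only if $\kappa \ge \mu$ in the dominance order.
Define a partial order on $\CP_{n,2}$ by $(\kappa,\omega) \succeq (\mu,\nu)$
if $|\kappa| = |\mu|$, $\kappa \ge \mu$ and $\omega \ge \nu$. Then
\par\medskip\noindent
(4.3.1) \ If $\wt V_{\Bmu^{\circ}}$ occurs in $M_{\Bmu}$, then
$\Bmu^{\circ} \succeq \Bmu$.

\begin{prop}
For $z \in \CO_{\Bmu}$, the class $h_{\Bmu}$ is non-zero in
$H^{2b(\Bmu)}(\CB_z,\Ql)$.
\end{prop}

\begin{proof}
Put $\Bmu^0 = \Bmu$ and $\Bmu^j = (\Bmu^{j-1})'$. Let $C_i$ be the set of
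$x$-stable isotropic flags $F_1 \subset\cdots\subset F_i$, with
$v \in F_i^{\perp}$, such that the pair induced on $F_j^{\perp}/F_j$ is of
type $\Bmu^j$ for all $j \le i$. It is locally closed in the partial flag
variety, since orbits are locally closed. The spaces $N(\cdot)$ of the
pairs induced on $F_i^{\perp}/F_i$ have constant dimension $a_{i+1}+1$, so
they form a vector bundle over $C_i$. Its projectivization contains
$C_{i+1}$, which is dense in every fibre by Lemma 1.6. By induction on $i$,
$C_i$ is irreducible of dimension $a_1+\cdots+a_i$.
Let $C(z)$ be the closure of $C_n$ in $\CB_z$. It has dimension $b(\Bmu)$,
and it suffices to prove that
\begin{equation*}
\tag{4.4.1}
\int_{C(z)}h_{\Bmu} > 0.
\end{equation*}
\par
We use induction on $n$, the case $n=0$ being trivial. The map
$p : C(z) \to \BP(N(z)) \simeq \BP^{a_1}$, $F \mapsto F_1$, is surjective.
Take a general line $L$. Then $z_L$ is of type $\Bmu'$ and $p$ is flat over
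a neighbourhood of $L$, so $p\iv(L)$ has pure dimension $b(\Bmu)-a_1$.
It meets $C(z) \smallsetminus C_n$ in a set of smaller dimension. As a set,
$p\iv(L)$ is therefore the closure of $p\iv(L) \cap C_n$, which is $C(z_L)$.
Since $h_1^{a_1}$ is the pull-back of the class of a point of $\BP^{a_1}$,
\[
\int_{C(z)}h_1^{a_1}h_2^{a_2}\cdots h_n^{a_n}
   = e\int_{C(z_L)}h_2^{a_2}\cdots h_n^{a_n},
\]
where $e \ge 1$ is the multiplicity of the fibre. The last integrand is the
class $h_{\Bmu'}$ for $L^{\perp}/L$. This proves (4.4.1).
\end{proof}

\section{Springer correspondence}

\para{5.1.}
For $\Bmu \in \CP_{n,2}$ put
$A_{\Bmu} = \IC(\ol\CO_{\Bmu},\Ql)[\dim \CO_{\Bmu}]$, and consider the
$W_n$-module $\rho_{\Bmu} = \Hom(A_{\Bmu},K_1)$. The theorem below contains
Theorems 5.4 and 7.1 of [SS].

\begin{thm}[Kato, Shoji--Sorlin]
{\rm (i)} For every $\Bmu \in \CP_{n,2}$ we have
$\rho_{\Bmu} \simeq \wt V_{\Bmu}$, and
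\[
(\pi_1)_*\Ql[\dim \CX\uni] \simeq \bigoplus_{\Bmu \in \CP_{n,2}}
   \wt V_{\Bmu} \otimes \IC(\ol\CO_{\Bmu},\Ql)[\dim \CO_{\Bmu}]
\]
compatibly with the action of $W_n$. Thus $\CO_{\Bmu} \mapsto \rho_{\Bmu}$
is a bijection from the $H$-orbits in $\CX\uni$ to the isomorphism classes
of irreducible $W_n$-modules.
\par
{\rm (ii)} Put
$a = \dim \CO_{\Bmu}-\dim \CX\uni-\dim \CX_{m(\Bmu)}+\dim \CX$. Then
\[
\IC(\CX_{m(\Bmu)},\CL_{\Bmu})|_{\CX\uni} \simeq \IC(\ol\CO_{\Bmu},\Ql)[a].
\]
\par
{\rm (iii)} For $z \in \CO_{\Bmu}$ we have
$\dim \CB_z = b(\Bmu) = (\dim \CX\uni-\dim \CO_{\Bmu})/2$, and
$H^{2b(\Bmu)}(\CB_z,\Ql) \simeq \wt V_{\Bmu}$.
\end{thm}

\begin{proof}
For $z \in \CO_{\Bmu}$, Proposition 4.4 gives $\dim \CB_z \ge b(\Bmu)$.
Together with Lemma 1.3 and (3.1.2), this forces
\begin{equation*}
\tag{5.2.1}
\dim \CB_z = b(\Bmu), \qquad \dim \CO_{\Bmu} = 2n^2-2b(\Bmu).
\end{equation*}
In particular $\dim \CX\uni = 2n^2$, as $b((n),\emptyset) = 0$.
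\par
The stalk of $K_1$ at $(1,0)$ is $H^*(\CB,\Ql)$, up to shift. By Lemma 4.2
and (4.1.1), it is the regular representation of $W_n$. So
$\Ql[W_n] \to \End K_1$ is injective, hence bijective by
Proposition 3.2 (ii). Since $K_1$ is semisimple, we obtain
\par\medskip\noindent
(5.2.2) \ The map $A \mapsto \Hom(A,K_1)$ is a bijection from the simple
summands of $K_1$ to the irreducible $W_n$-modules, both taken up to
isomorphism.
\par\medskip
By $H$-equivariance, the cohomology sheaves of $K_1$ are locally constant
on each of the finitely many orbits. So every simple summand has the form
$A = \IC(\ol\CO,\CL)[\dim \CO]$, for an orbit $\CO$ and a simple local
system $\CL$ on it. By the support condition, the restriction of
$\CH^{-\dim \CO_{\Bmu}}A$ to $\CO_{\Bmu}$ is $\CL$ if $\CO = \CO_{\Bmu}$,
and is zero otherwise. A non-constant simple local system has no non-zero
global section. Hence, by (5.2.1),
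\begin{equation*}
\tag{5.2.3}
\rho_{\Bmu} \simeq H^0(\CO_{\Bmu},\CH^{-\dim \CO_{\Bmu}}K_1)
   = H^0(\CO_{\Bmu},R^{2b(\Bmu)}\pi_*\Ql).
\end{equation*}
Now consider the maps of $W_n$-modules
\[
M_{\Bmu} \xrightarrow{\ \phi\ } H^{2b(\Bmu)}(\wt\CX,\Ql)
 \longrightarrow H^0(\CO_{\Bmu},R^{2b(\Bmu)}\pi_*\Ql) \simeq \rho_{\Bmu}.
\]
The image of $X_{\Bmu}$ is the section whose value at $z$ is
$h_{\Bmu}|_{\CB_z}$. It is non-zero by Proposition 4.4.
So $A_{\Bmu}$ is a summand of $K_1$, and by (5.2.2) we have
$\rho_{\Bmu} \simeq \wt V_{\Bmu^{\circ}}$ for an injective map
$\Bmu \mapsto \Bmu^{\circ}$ of $\CP_{n,2}$ to itself. Moreover
$\wt V_{\Bmu^{\circ}}$ is a quotient of $M_{\Bmu}$, so
$\Bmu^{\circ} \succeq \Bmu$ by (4.3.1). As $\CP_{n,2}$ is finite, the map is
a permutation, and following its cycles we find $\Bmu^{\circ} = \Bmu$.
The $A_{\Bmu}$ thus account for all irreducible $W_n$-modules, and by
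(5.2.2) $K_1$ has no other simple summand. This proves (i).
\par
Take the multiplicity of $\wt V_{\Bmu}$ on both sides of
$K|_{\CX\uni}[-n] = K_1$. By (3.3.1) and (i), we get
\[
\IC(\CX_{m(\Bmu)},\CL_{\Bmu})|_{\CX\uni}[d_{m(\Bmu)}-n] \simeq A_{\Bmu}.
\]
This is (ii), because $n = \dim \CX-\dim \CX\uni$. Finally (iii) follows
from (5.2.1) and from the stalk of the formula in (i) at $z$, in degree
$-\dim \CO_{\Bmu}$.
\end{proof}

\para{5.3.}
As an illustration, let $n=2$. The double partitions and their monomials
are as follows.
\[
\begin{array}{c|ccccc}
\Bmu & ((2),\emptyset) & ((1),(1)) & (\emptyset,(2))
     & ((1^2),\emptyset) & (\emptyset,(1^2)) \\ \hline
h_{\Bmu} & 1 & h_1 & h_1h_2 & h_1^2 & h_1^3h_2
\end{array}
\]
In $H^*(\CB,\Ql)$ we have $h_1^2 = -h_2^2$. So these classes generate, in
order, the trivial representation, the reflection representation, $\delta$,
$\delta \otimes \operatorname{sgn}$, and the sign representation
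$\operatorname{sgn}$.

\begin{thebibliography}{BBD}

\bibitem[AH]{AH} P. Achar and A. Henderson; Orbit closures in the enhanced
nilpotent cone, Adv. in Math. {\bf 219} (2008), 27--62.

\bibitem[BBD]{BBD} A. Beilinson, J. Bernstein and P. Deligne; Faisceaux
pervers, Ast\'erisque {\bf 100} (1982).

\bibitem[B]{B} A. Borel; Sur la cohomologie des espaces fibr\'es principaux
et des espaces homog\`enes de groupes de Lie compacts, Ann. of Math.
{\bf 57} (1953), 115--207.

\bibitem[BM]{BM} W. Borho and R. MacPherson; Repr\'esentations des groupes
de Weyl et homologie d'intersection pour les vari\'et\'es nilpotentes,
C. R. Acad. Sci. Paris {\bf 292} (1981), 707--710.

\bibitem[C]{C} C. Chevalley; Invariants of finite groups generated by
reflections, Amer. J. Math. {\bf 77} (1955), 778--782.

\bibitem[DP]{DP} C. De Concini and C. Procesi; Symmetric functions,
conjugacy classes and the flag variety, Invent. Math. {\bf 64} (1981),
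203--219.

\bibitem[GP]{GP} A. Garsia and C. Procesi; On certain graded $S_n$-modules
and the $q$-Kostka polynomials, Adv. in Math. {\bf 94} (1992), 82--138.

\bibitem[Ka1]{Ka1} S. Kato; An exotic Deligne--Langlands correspondence for
symplectic groups, Duke Math. J. {\bf 148} (2009), 305--371.

\bibitem[Ka2]{Ka2} S. Kato; Deformations of nilpotent cones and Springer
correspondences, Amer. J. Math. {\bf 133} (2011), 519--553.

\bibitem[L]{L} G. Lusztig; Green polynomials and singularities of unipotent
classes, Adv. in Math. {\bf 42} (1981), 169--178.

\bibitem[M]{M} I. G. Macdonald; ``Symmetric functions and Hall
polynomials'', second edition, Clarendon Press, Oxford, 1995.

\bibitem[NRS]{NRS} V. Nandakumar, D. Rosso and N. Saunders; Irreducible
components of exotic Springer fibres, arXiv:1611.05844.

\bibitem[S]{S} T. Shoji; Exotic symmetric spaces of higher level: Springer
correspondence for complex reflection groups, arXiv:1407.8270.

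\bibitem[SS]{SS} T. Shoji and K. Sorlin; Exotic symmetric space over a
finite field, I, Transform. Groups {\bf 18} (2013), 877--929.
Numbers refer to the preprint, arXiv:1207.5093.

\bibitem[Sp]{Sp} N. Spaltenstein; The fixed point set of a unipotent
transformation on the flag manifold, Indag. Math. {\bf 38} (1976),
452--456.

\bibitem[T]{T} R. Travkin; Mirabolic Robinson--Schensted--Knuth
correspondence, Selecta Math. {\bf 14} (2009), 727--758.

\end{thebibliography}
\end{document}
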